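\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{{\rm tr}\,}

\title{Kernel Functions vs.\ Uniformization.\\ The Five-Point Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hidden spectral symmetries of the Heun operator arise from an Euler kernel. We obtain a hidden equivalence for equations with two accessory parameters, and prove that it respects uniformization. Consider the hyperbolic metric on the sphere with four cusps and a cone point of angle $2\pi\theta$, $0\le\theta<1$. We show that a Newtonian potential built from this metric yields the hyperbolic metric with cone angles $\pi(1\pm\theta)$ on the torus branched over the cusps. The accessory parameters are related by an explicit affine map, and the Weil--Petersson metrics are proportional. For $\theta=0$ this ties each five-punctured sphere to the orbifold with five points of order two at the same places: corresponding simple closed geodesics have length ratio $2$, and the Weil--Petersson metrics have ratio $4$. In particular, a right-angled hyperbolic pentagon is conformally equivalent to an explicit ideal pentagon. No other pair of genus zero Fuchsian signatures with at least five points has proportional Weil--Petersson metrics.
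\end{abstract}

\noindent{\it Mathematics Subject Classification:} 30F35; 32G15; 33E10; 34M35; 34L40

\section{Introduction}

The Heun Hamiltonian has more spectral symmetries than its potential suggests. In \cite{Ru}, Ruijsenaars derived them from an integral operator whose kernel intertwines two Heun operators. One consequence is that a potential with double poles at all four half-periods can have the eigenvalues $(2n+1)^2r^2$ of a free particle. The kernel is of Euler type (cf.~\cite{KS}), and with more than four singular points an Euler transform in general raises the order of the equation. It is therefore natural to ask whether hidden equivalences exist for second order equations with more than one accessory parameter. One may also ask whether they respect uniformization, the classical source of accessory parameters. We answer both questions affirmatively for five singular points.

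Fix distinct $e_1,\dots,e_4\in\C$ and a number $\theta\in[0,1)$, and set
\begin{gather}\label{P}
P(z)\equiv\prod_{i=1}^4(z-e_i).
\end{gather}
Let $\rho(z)|dz|^2$ be the metric of curvature $-1$ with cusps at the $e_i$ and cone angle $2\pi\theta$ at $\infty$. (For $\theta=0$ this is a fifth cusp. See \cite{He} for existence, uniqueness and local behavior of such metrics.) The positive function
\begin{gather}\label{U}
U(z)\equiv |P(z)|^{-1}\rho(z)^{-1/2}
\end{gather}
solves a Fuchsian equation
\begin{gather}\label{LU}
\pa_z(P\pa_zU)+qU=0.
\end{gather}
Here $q$ is a quadratic polynomial with leading coefficient $(9-\theta^2)/4$. Its other two coefficients are the accessory parameters of $\rho$.

Next, let $y(x)$ be an even elliptic function with $y'^2=P(y)$, and let $\T$ be its period torus. It has two simple poles $x_\pm$, labeled so that $y'/y^2\to\pm1$ at $x_\pm$. Let $F(x)^{-2}|dx|^2$, $F>0$, be the metric of curvature $-1$ on $\T$ with cone angles
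\begin{gather}\label{lam}
2\pi\lambda_\pm\ \ \text{at}\ \ x_\pm,\qquad \lambda_\pm\equiv(1\pm\theta)/2.
\end{gather}
The covering $x\mapsto y(x)$ does not relate the two metrics: one has cusps at the branch points, and the other is smooth there. Our main result (Theorem~\ref{main}) is that they nevertheless satisfy
\begin{gather}\label{Riesz}
F(x)F(-x)=\frac1\pi\int_\C\frac{U(z)}{|y(x)-z|}\,d^2z,
\end{gather}
where $d^2z$ is Lebesgue measure. Moreover, the accessory parameters of the torus are given by those of the sphere:
\begin{gather}\label{acc}
\pa_x^2F=\Big(\frac{P''(y)}{32}-\frac{q(y)}4+\frac\theta8\,y'\Big)F.
\end{gather}
From \eqref{Riesz} and Plancherel's theorem we deduce that the two Weil--Petersson metrics are proportional (Theorem~\ref{WP}).

For $\theta=0$ the torus metric descends to the sphere, where it has five cone points of angle $\pi$. Thus we obtain an exact relation between the Fuchsian groups of signatures
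\begin{gather}\label{pair}
(0;\infty,\infty,\infty,\infty,\infty)\qquad\text{and}\qquad(0;2,2,2,2,2)
\end{gather}
that belong to the same five points. These groups are never commensurable, since only the second is cocompact. Yet every simple closed geodesic of the first is twice as long as the corresponding geodesic of the second, and the Weil--Petersson metrics on the moduli space $\cM_{0,5}$ differ by the factor $4$. We also prove a converse (Theorem~\ref{conv}): for $n\ge5$, \eqref{pair} is the only pair of signatures whose Weil--Petersson metrics on $\cM_{0,n}$ are proportional.

Several ingredients have precursors. For four points, the once-punctured torus and the four-punctured sphere have related accessory parameters \cite{KRV}, but this is explained by commensurability. The underlying change of variables is Halphen's transform, which was used in \cite{CC}. Reiter \cite{Re} wrote it as a symmetric square followed by an Euler transform. His Corollary~2.3(a) is the case of our kernel identity where $P$ is cubic and $c=0$, and he also combined middle convolution with exceptional isomorphisms of orthogonal groups. On the algebraic side, the link between Gram matrices and ${\rm SL}_2$ character varieties is known \cite{CM,FW}; the trace identity in Theorem~\ref{spec} realizes such a link by differential equations. That Euler transforms respect variations of Hodge structure \cite{DS} suggested that \eqref{acc} might hold. That positivity of an integral kernel singles out the uniformizing equation is an idea we take from \cite{EFK}. Our proofs use neither of these theories. To our knowledge, \eqref{Riesz}, \eqref{acc} and their geometric consequences are new. They relate two transcendental problems, and do not solve either one in closed form.

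The plan is as follows. Section~\ref{s2} contains the kernel identity. It shows that the Euler transform takes solutions of \eqref{LU} to sums of products of solutions of two elliptic Schr\"odinger equations. This yields a spectral equivalence for all parameter values, which contains the free spectrum mentioned above. In Section~\ref{s3} we prove \eqref{Riesz} and \eqref{acc}. Section~\ref{s4} deals with Weil--Petersson metrics, and Section~\ref{s5} with the case $\theta=0$, pentagons, and two independent checks. The proofs of three analytic lemmas are collected in Appendix~\ref{sA}.

\section{A kernel identity and a hidden isospectrality}\label{s2}

In this section $P$ is any polynomial of degree $3$ or $4$ with simple roots $e_i$, and $p$ denotes its coefficient of $z^4$. For $c,A,B\in\C$ we put
\begin{gather}
V_0(y)\equiv\big(4c^2-3p/16\big)y^2+Ay+B,\qquad q\equiv P''/8-4V_0,\label{V0}\\
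L_z\equiv\pa_zP(z)\pa_z+q(z),\nonumber\\
N_y\equiv P\pa_y^3+\tfrac32P'\pa_y^2+\big(\tfrac12P''-4V_0\big)\pa_y-2V_0'.\nonumber
\end{gather}

\begin{lem}\label{ker}
Let $t=y-z$. Let $K$ be a branch of $t^{-1/2}$, or the distribution $|t|^{-1}$ on $\C$. Then
\begin{gather}\label{kid}
N_yK+8c^2tK=-L_z\pa_zK.
\end{gather}
\end{lem}

\begin{proof}
In both cases $tK'=-K/2$, where primes on $K$ denote $\pa_t$. Hence
\begin{gather}\label{hom}
tK^{(j+1)}=-(j+1/2)K^{(j)},\qquad j\ge0.
\end{gather}
Expand $P(y)=\sum_jp_j(z)t^j$ and $V_0(y)=\sum_ja_j(z)t^j$. For $K=t^{-1/2}$ we obtain
\begin{gather*}
N_yK=-\frac18\sum_{j=0}^4(2j-5)(j-3)p_jt^{j-3}K+2\sum_{j=0}^2(1-j)a_jt^{j-1}K.
\end{gather*}
The terms with $p_3$ and $a_1$ drop out, and $3p_4/8+2a_2=8c^2$. Therefore
\begin{gather*}
N_yK=P(z)K'''-P'(z)K''+q(z)K'-8c^2tK,
\end{gather*}
which is \eqref{kid}. The reduction to this last form only uses \eqref{hom}, so it is valid for $|t|^{-1}$ as well.
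\end{proof}

The identity leads us to the system
\begin{gather}\label{sys}
N_yv=2cw,\qquad \pa_yw=-2cv,
\end{gather}
where for $c=0$ we require $w=0$. In either case $v$ determines $w$. We write $W$ for the space of local holomorphic solutions $v$. It has dimension $4$ for $c\ne0$ and dimension $3$ for $c=0$.

Let $y(x)$ be an even elliptic function with $y'^2=P(y)$, and let $\omega_i$ denote a point with $y(\omega_i)=e_i$. With primes now denoting $x$-derivatives, \eqref{sys} reads
\begin{gather}\label{sysx}
v'''-4V_0v'-2V_0'v=2cy'w,\qquad w'=-2cy'v.
\end{gather}
This system is regular at $\omega_i$. Differentiation shows that
\begin{gather*}
Q(v)\equiv v'^2-2vv''+4V_0v^2-w^2
\end{gather*}
is constant on solutions. It is a nondegenerate quadratic form on $W$, whose polarization we denote by $Q(\cdot,\cdot)$.

Now let $S^\pm$ be the local solution spaces of
\begin{gather}\label{Schr}
f''=\big(V_0(y)\pm cy'\big)f.
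\end{gather}
For $f\in S^+$ and $g\in S^-$, put $v=fg$ and $w=fg'-f'g$. Then
\begin{gather*}
v''=2V_0v+2f'g',\qquad (f'g')'=V_0v'+cy'w,\qquad w'=-2cy'v,
\end{gather*}
so $v\in W$. Comparing Cauchy data, we see that multiplication gives isomorphisms
\begin{gather}\label{tens}
W\simeq S^+\otimes S^-\quad(c\ne0),\qquad\quad W\simeq{\rm Sym}^2S^+\quad(c=0).
\end{gather}
For $c\ne0$ the form $Q$ is a multiple of the determinant of the tensor. For $c=0$ we have $Q(fg)=(fg'-f'g)^2$.

The reflection $x\mapsto2\omega_i-x$ preserves \eqref{sysx}. An odd solution has $v=v''=w=0$ at $\omega_i$. Hence there is exactly one odd solution $v_i$ with $v_i'(\omega_i)=1$, and
\begin{gather}\label{Qv}
Q(v,v_i)=v'(\omega_i),\qquad Q(v_i)=1.
\end{gather}
Thus the monodromy of $W$ around $y=e_i$ is the orthogonal reflection
\begin{gather}\label{refl}
v\mapsto v-2Q(v,v_i)v_i.
\end{gather}
The solutions orthogonal to $v_i$ are the even ones, that is, those holomorphic at $e_i$.

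We can write $v_i$ explicitly. Let $\Gamma(\cdot,\tilde x)\in S^+$ be the solution with value $0$ and derivative $1$ at $\tilde x$. It solves the same equation in $\tilde x$ and is antisymmetric. Since $x\mapsto2\omega_i-x$ interchanges $S^+$ and $S^-$, it follows that
\begin{gather}\label{vG}
v_i(x)=\tfrac12\Gamma(x,2\omega_i-x).
\end{gather}

Let $\alpha$ be a simple arc in $\C$ from $e_i$ to $e_j$ that avoids the other roots. Its preimage on the torus is a closed curve, which lifts to a path from $2\omega_i-\omega_j$ through $\omega_i$ to $\omega_j$. Let $\Delta(\alpha)$ be the trace of the monodromy of $S^+$ along this curve. The transfer matrix from $\tilde x$ to $x$ has trace $(\pa_x-\pa_{\tilde x})\Gamma$, so \eqref{vG} gives
\begin{gather}\label{vD}
v_i'(\omega_j)=\Delta(\alpha)/2.
\end{gather}

On the sphere, let $u_i$ be the solution of $Lu=0$ that is holomorphic at $e_i$, normalized by $u_i(e_i)^2=1/P'(e_i)$. Continuing along $\alpha$, we define the constant
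\begin{gather*}
D(\alpha)\equiv[u_i,u_j],\qquad [u,\tilde u]\equiv P\,(u\,\pa_z\tilde u-\tilde u\,\pa_zu).
\end{gather*}
Near $e_j$, any solution $u$ has the form
\begin{gather}\label{log}
u=[u_j,u]\,u_j\ln(z-e_j)+\text{holomorphic}.
\end{gather}
Hence the monodromy around $e_j$ is $M_ju=u+2\pi i[u_j,u]u_j$. The following lemma is proved in Appendix~\ref{sA}.

\begin{lem}\label{abel}
Up to sign, $v_i$ equals $\int_{e_i}^yu_i(z)(y-z)^{-1/2}dz$. Its continuation along $\alpha$ satisfies $v_i'(\omega_j)^2=-\pi^2D(\alpha)^2$.
\end{lem}

\begin{theor}\label{spec}
For all $c,A,B\in\C$ and all arcs $\alpha$ as above,
\begin{gather}\label{trace}
\Delta(\alpha)^2=-4\pi^2D(\alpha)^2,\qquad \tr M_iM_j=2-\Delta(\alpha)^2.
\end{gather}
\end{theor}

\begin{proof}
The first equality follows from Lemma~\ref{abel} and \eqref{vD}. The formula for $M_j$ yields $\tr M_iM_j=2+4\pi^2D(\alpha)^2$, whence the second.
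\end{proof}

To phrase this in Hilbert space terms, take $P$, $c$, $A$ real and $B=0$. Assume $P>0$ between two consecutive real roots $e_1<e_2$. Then $y(x)$ can be chosen to oscillate between $e_1$ and $e_2$ for real $x$, with period $a$, say. Let $H_1$ be the Friedrichs extension of $-L$ on $L^2([e_1,e_2],dz)$. As for Legendre's operator, its spectrum is discrete and simple, and its eigenfunctions are the solutions that are holomorphic at both ends. Let $H_2$ be the operator $-d^2/dx^2+V_0(y)+cy'$ on $L^2([0,a],dx)$, with boundary conditions $f(a)=if(0)$, $f'(a)=if'(0)$.

\begin{cor}\label{iso}
We have $\sigma(H_1)=4\,\sigma(H_2)$.
\end{cor}

\begin{proof}
Replace $B$ by $-E$, and take $\alpha=[e_1,e_2]$. Then $4E\in\sigma(H_1)$ if and only if $D(\alpha)=0$, while $E\in\sigma(H_2)$ if and only if $\Delta(\alpha)=0$.
\end{proof}

When $y$ is a shifted $\wp$-function with real period $\pi/r$ and $c=A=0$, the operator $H_2$ is free. The Liouville normal form of $H_1$ is then the Heun Hamiltonian with $g=(1,1,-1,1)/2$, and we recover its eigenvalues $(2n+1)^2r^2$, cf.~\cite[Section~4]{Ru}.

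\section{The hyperbolic metrics of the sphere and the torus}\label{s3}

From now on $P$ is given by \eqref{P}. We first verify \eqref{LU}. The curvature condition implies that $T\equiv-\rho^{1/2}\pa_z^2\rho^{-1/2}$ is holomorphic. In a suitable holomorphic coordinate $\zeta$, a cusp has the form $|d\zeta|^2/(|\zeta|\ln|\zeta|)^2$, and a cone point has the form $4\theta^2|\zeta|^{2\theta-2}|d\zeta|^2/(1-|\zeta|^{2\theta})^2$. It follows that $T$ is rational, with leading terms $1/4(z-e_i)^2$ at $e_i$ and $(1-\theta^2)/4z^2$ at $\infty$. Thus $U$ satisfies \eqref{LU} with the polynomial
\begin{gather}\label{qT}
q=PT+\frac{P''}2-\frac{P'^2}{4P}=\frac{9-\theta^2}4z^2+\cdots.
\end{gather}
This is of the form \eqref{V0} with $p=1$ and
\begin{gather*}
c=\theta/8,
\end{gather*}
and we fix $A$ and $B$ accordingly. The local forms of the metric also yield
\begin{gather}
U=-|u_i(z)|^2\ln|z-e_i|+\text{real-analytic},\qquad z\ \text{near}\ e_i,\label{Ui}\\
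U=O\big(|z|^{\theta-3}\ln|z|\big),\qquad z\to\infty.\label{Uinf}
\end{gather}
In particular, $U$ is integrable. We may therefore define the positive continuous function
\begin{gather}\label{G}
G(y)\equiv\frac1\pi\int_\C\frac{U(z)}{|y-z|}\,d^2z.
\end{gather}
The next lemma, proved in Appendix~\ref{sA}, is where the kernel identity enters.

\begin{lem}\label{pot}
Let $\{b_j\}$ be a basis of $W$ near a point $y\ne e_i$. Then
\begin{gather}\label{Gh}
G=\sum_{j,k}h_{jk}b_j\overline{b_k}
\end{gather}
for a unique constant Hermitian matrix $h$. Near $e_i$, the function $G+\frac12|v_i|^2$ is a Hermitian combination of even solutions.
\end{lem}

We also need the behavior of $W$ at infinity. At $x_\pm$, the potential $V_0+cy'$ has a double pole with leading coefficient
\begin{gather*}
\frac{\theta^2-3}{16}\pm\frac\theta8=\frac{\lambda_\pm^2-1}4.
\end{gather*}
Since $0<\lambda_\pm<1$, there are Frobenius solutions with exponents $(1-\lambda_\pm)/2$ and $(1+\lambda_\pm)/2$. For $S^-$ the two poles are interchanged. By \eqref{tens}, $W$ has a basis of the form $y^{-\mu}(1+O(1/y))$, where
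\begin{gather}\label{mu}
\mu=\tfrac12,\ \tfrac32,\ 1\pm\tfrac\theta2\quad(\theta>0),\qquad\quad\mu=\tfrac12,\ 1,\ \tfrac32\quad(\theta=0).
\end{gather}

\begin{theor}\label{main}
Let $0\le\theta<1$. The hyperbolic metric $F^{-2}|dx|^2$ on $\T$ with cone angles \eqref{lam} satisfies \eqref{Riesz} and \eqref{acc}.
\end{theor}

\begin{proof}
We construct $F$ by factorizing $G$. Fix a base point, and disjoint arcs from it to the $e_i$. Via these arcs, the $v_i$ become elements of one space $W$. The four reflections \eqref{refl} generate the monodromy group, and their product in a suitable order is the monodromy at infinity.

First, the $v_i$ span $W$. Indeed, a solution orthogonal to all of them is single-valued and holomorphic at each $e_i$. It tends to $0$ at infinity by \eqref{mu}, so it vanishes.

Second, $G$ determines a real form of $W$. Define the antilinear map
\begin{gather*}
Jv\equiv-2\sum_{j,k}h_{jk}\overline{Q(b_k,v)}\,b_j.
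\end{gather*}
It does not depend on the basis, and it commutes with analytic continuation. By Lemma~\ref{pot} and \eqref{Qv}, we have $Jv_i=v_i$ for all $i$. Hence $J^2=1$, and the fixed space $W_\R$ of $J$ is the real span of the $v_i$. Since $h$ is Hermitian, $Q(v,J\tilde v)=\overline{Q(\tilde v,Jv)}$, so $Q$ is real on $W_\R$. In any basis of $W_\R$, the equations $Jb_j=b_j$ amount to
\begin{gather}\label{hQ}
h=-\tfrac12\big(Q(b_j,b_k)\big)^{-1}.
\end{gather}

Third, we find the signature of $W_\R$. Let $\kappa\in W$ be the solution with $v=v'=w=0$ and $v''=-1$ at the base point. Then $Q(\kappa)=0$, and $Q(\kappa,v)$ is the value of $v$ at that point. Thus $G=-Q(\kappa,J\kappa)/2$ there. Writing $\kappa=\kappa_1+i\kappa_2$ with $\kappa_1,\kappa_2\in W_\R$, we get
\begin{gather*}
Q(\kappa_1)=Q(\kappa_2)=-G<0,\qquad Q(\kappa_1,\kappa_2)=0.
\end{gather*}
So $Q$ has at least two negative directions. It also has a positive one, as $Q(v_i)=1$. For $\theta=0$ the signature is therefore $(1,2)$, and for $\theta>0$ it is $(2,2)$ or $(1,3)$.

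Suppose it is $(1,3)$. Each reflection \eqref{refl} then interchanges the two halves of the cone $Q\ge0$. The product of all four preserves each half, so it has a positive eigenvalue by the Perron--Frobenius theorem. But by \eqref{mu} its eigenvalues are $-1,-1,e^{\pm i\pi\theta}$. Hence the signature is $(2,2)$.

Fourth, we factorize. Real forms of equal signature are conjugate under the complex orthogonal group. For $\theta>0$, that group consists of tensor products, possibly composed with the interchange of the two factors. For $\theta=0$, it consists of symmetric squares, up to sign. Consequently, $W_\R$ is spanned by the products $f_kg_l$ for suitable bases $f_1,f_2$ of $S^+$ and $g_1,g_2$ of $S^-$, with $g_l=f_l$ when $\theta=0$. Substituting this in \eqref{hQ}, we obtain
\begin{gather}\label{fac}
G(y(x))=CF^+(x)F^-(x),\qquad F^+\equiv\frac{|{\rm Im}(f_1\overline{f_2})|}{|f_1f_2'-f_1'f_2|},\qquad F^-\equiv\frac{|{\rm Im}(g_1\overline{g_2})|}{|g_1g_2'-g_1'g_2|},
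\end{gather}
with a constant $C>0$. This formula can be continued along any path in $\T\setminus\{x_\pm\}$. Since $G>0$, neither factor ever vanishes. Each factor satisfies
\begin{gather}\label{curv}
F^\pm\,\pa_x\pa_{\bar x}F^\pm-|\pa_xF^\pm|^2=-1/4,
\end{gather}
which says that $(F^\pm)^{-2}|dx|^2$ has curvature $-1$.

The factors are determined by $G$. For $\theta=0$ they are equal. For $\theta>0$, \eqref{fac} writes $h$ as a tensor product, whose factors are unique up to scalars; the scalars are fixed by \eqref{curv} and positivity. It follows that $F^+$ is a single-valued function on $\T\setminus\{x_\pm\}$. Moreover, $G(y(x))$ is even and $x\mapsto-x$ interchanges $S^\pm$, so $F^-(x)=F^+(-x)$.

To find $C$, put $x=\omega_i+\xi$. By \eqref{curv}, the coefficient of $\xi\bar\xi$ in $F^+(\omega_i+\xi)F^+(\omega_i-\xi)$ is $-1/2$. By Lemma~\ref{pot}, the same is true for $G$. Hence $C=1$.

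Finally, we examine the poles. Near $x_\pm$, express $F^+$ as a Hermitian form in the two Frobenius solutions. Their monodromy eigenvalues differ, so the form is diagonal. It is nondegenerate by \eqref{curv}. Thus $F^+$ is asymptotic to a positive multiple of $|x-x_\pm|^{1-\lambda_\pm}$, and the metric has cone angle $2\pi\lambda_\pm$. By uniqueness, $F^+=F$. Now \eqref{fac} is \eqref{Riesz}, and \eqref{Schr} is \eqref{acc}.
\end{proof}

Writing $\nabla^2$ for the Laplacian in the $y$-plane, we deduce from \eqref{Riesz} and \eqref{curv} that
\begin{gather}\label{Xi}
F(x)^2+F(-x)^2=|P(y)|\,\Xi(y),\qquad \Xi\equiv-G^2\nabla^2\ln G=|\nabla G|^2-G\nabla^2G.
\end{gather}
Hence the two values $F(\pm x)$ are obtained from $G$ by solving a quadratic equation. Note also that Theorem~\ref{spec} now relates the holonomies of the two hyperbolic structures.

\section{Weil--Petersson metrics}\label{s4}

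The cotangent space to the moduli space of a marked surface consists of the quadratic differentials $\phi$ with at most simple poles at the marked points. Given a hyperbolic metric $\rho$, the Weil--Petersson metric is dual to the norm
\begin{gather*}
\|\phi\|^2\equiv\int|\phi|^2/\rho.
\end{gather*}
For our sphere these differentials are $\phi=l(z)dz^2/P(z)$, where $l$ is a polynomial of degree at most one. Their pullbacks $l(y)dx^2$ are the corresponding differentials on $(\T,x_+,x_-)$. The required integral identity is proved in Appendix~\ref{sA}.

\begin{lem}\label{en}
For all such $l$ we have $\int_\C|l|^2\,\Xi\,d^2y=8\int_\C|l|^2U^2d^2z$.
\end{lem}

\begin{theor}\label{WP}
Let $0\le\theta<1$, and let $\phi=l(z)dz^2/P(z)$. Then
\begin{gather}\label{eight}
\int_\T|l(y(x))|^2F(x)^2d^2x=8\|\phi\|^2.
\end{gather}
Consequently, the Weil--Petersson metric of the sphere is twice that of the torus. For $\theta=0$, it is four times that of the orbifold with five points of order two.
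\end{theor}

\begin{proof}
We have $\|\phi\|^2=\int|l|^2U^2d^2z$ and $d^2x=d^2y/|P(y)|$. Summing over the two sheets and using \eqref{Xi}, we see that \eqref{eight} is Lemma~\ref{en}.

The covering has degree two, so the covector $\phi$ corresponds to half its pullback. The latter has squared norm $2\|\phi\|^2$, which gives the second assertion. For $\theta=0$, the orbifold norm $\int|\phi|^2/\rho_2$, with $\rho_2\equiv F^{-2}/|P|$, is half the l.h.s.\ of \eqref{eight}. This gives the third.
\end{proof}

We turn to the converse. A vector $m\in\{2,3,\dots,\infty\}^n$ with $n\ge5$ defines a genus zero Fuchsian signature. It therefore defines a Weil--Petersson metric $g_m$ on the moduli space $\cM_{0,n}$ of $n$ labeled points. We use three known facts.

\begin{itemize}
\item[(i)] The Weil--Petersson completion of Teichm\"uller space is the augmented Teichm\"uller space. Each boundary stratum is isometrically embedded, with the product of the Weil--Petersson metrics of its components, the nodes being cusps \cite{Ma,W2}.
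\item[(ii)] Up to a universal constant, the K\"ahler form is $\sum d\ell\wedge d\tau$ in Fenchel--Nielsen coordinates \cite{W1}. With this normalization, $\cM_{0,4}$ has area $2\pi^2(1-\sum_{i=1}^4m_i^{-2})$ for the signature $m$ \cite{NN}.
\item[(iii)] If a two-sided simple closed geodesic has length $\ell\to0$, then the largest modulus of an embedded annulus in its class is asymptotic to $\pi/\ell$ \cite{Mk}.
\end{itemize}

For groups with torsion, (i), (iii) and the formula for the K\"ahler form follow by passing to a torsion-free normal subgroup of finite index $d$. Indeed, the Teichm\"uller space of the group is the fixed point set of a finite group of isometries in that of the subgroup. This set is convex, and its induced metric is $d$ times its own. (For the signature $(2,2,2,\infty)$, the area in (ii) can also be read off from the fourfold covering by the four-punctured sphere.)

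\begin{theor}\label{conv}
Let $n\ge5$ and $m\ne m'$. Then $g_m$ and $g_{m'}$ are proportional if and only if $n=5$ and $m,m'$ are the two signatures \eqref{pair}.
\end{theor}

\begin{proof}
Sufficiency is contained in Theorem~\ref{WP}. Conversely, assume $g_m=kg_{m'}$ for a constant $k>0$, and put $s_i\equiv m_i^{-2}$, $s_i'\equiv(m_i')^{-2}$. By (i), the same proportionality holds on all boundary strata.

Keep three points $a,b,e$ apart, and let the others degenerate completely. This gives a stratum $\cM_{0,4}$ with signature $(m_a,m_b,m_e,\infty)$. Comparing areas, we get
\begin{gather}\label{tri}
1-s_a-s_b-s_e=k(1-s_a'-s_b'-s_e').
\end{gather}
For $n\ge6$ there are also strata with signature $(m_a,m_b,\infty,\infty)$, so
\begin{gather*}
1-s_a-s_b=k(1-s_a'-s_b').
\end{gather*}
Subtracting, we find $s_e=ks_e'$ for every $e$. Then \eqref{tri} gives $k=1$, so that $m=m'$.

Now let $n=5$. On the stratum with signature $(m_a,m_b,m_e,\infty)$, let $t$ be a cross-ratio that vanishes when $a$ and $b$ collide. We claim that
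\begin{gather}\label{end}
{\rm Area}\,\{|t|<e^{-R}\}\sim\epsilon_{ab}\frac{2\pi^4}{R^2},\qquad R\to\infty,
\end{gather}
where $\epsilon_{ab}=1/4$ if $m_a=m_b=2$, and $\epsilon_{ab}=1$ otherwise.

In the second case the geodesic around $a,b$ is two-sided. The largest modulus in its class is $(2\pi)^{-1}\ln|1/t|+O(1)$, so (iii) gives $\ell\sim2\pi^2/\ln|1/t|$. The twist has period $\ell$. By (ii), the region $\ell<\delta$ has area $\delta^2/2$, and \eqref{end} follows.

In the first case, pass to the double cover branched at $a$ and $b$. It has signature $(m_e,\infty,m_e,\infty)$ and cross-ratio $\tilde t\sim{\rm const}\cdot t^2$, and the lifted geodesic is two-sided. The area form is doubled, and $t\mapsto\tilde t$ has degree two. Thus the area is asymptotic to $2\pi^4/(2R)^2$, as claimed.

From \eqref{end} we obtain $k=\epsilon_{ab}/\epsilon_{ab}'$ for all pairs $a,b$. If $k=1$, then \eqref{tri} for all triples implies $m=m'$. Otherwise we may assume $k=4$, interchanging $m$ and $m'$ if necessary. Then all $m_i'$ equal $2$, and \eqref{tri} becomes $s_a+s_b+s_e=0$. Hence all $m_i$ are infinite.
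\end{proof}

\section{Special cases}\label{s5}

We first spell out the case $\theta=0$. Let $\rho_\infty$ and $\rho_2$ be the hyperbolic metrics with cusps, resp.\ cone angles $\pi$, at $e_1,\dots,e_4,\infty$. Define their accessory parameters by
\begin{gather*}
T_m\equiv-\rho_m^{1/2}\pa_z^2\rho_m^{-1/2}=\sum_{i=1}^4\left(\frac{1-m^{-2}}{4(z-e_i)^2}+\frac{C_i^{(m)}}{z-e_i}\right),\qquad m=2,\infty.
\end{gather*}
For a simple closed curve $\gamma$ with at least two marked points on each side, let $\ell_m(\gamma)$ be the translation length of its holonomy. This is the length of the closed geodesic in its class. (For $m=2$, that geodesic runs back and forth along an arc between two cone points.)

\begin{theor}\label{five}
For any five distinct points $e_1,\dots,e_4,\infty$ and all such $\gamma$,
\begin{gather}
\frac1{|P(y)|\rho_2(y)}=\frac1\pi\int_\C\frac{d^2z}{|y-z|\,|P(z)|\,\rho_\infty(z)^{1/2}},\label{f1}\\
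C_i^{(\infty)}=4C_i^{(2)}+\frac14\sum_{j\ne i}\frac1{e_i-e_j},\label{f2}\\
\ell_\infty(\gamma)=2\ell_2(\gamma).\label{f3}
\end{gather}
\end{theor}

\begin{proof}
Since $F^{-2}=|P|\rho_2$, formula \eqref{f1} is \eqref{Riesz}. Transforming \eqref{acc} to the variable $y$ gives
\begin{gather*}
T_2=-\frac{V_0}P-\frac{P''}{4P}+\frac{3P'^2}{16P^2}.
\end{gather*}
Together with \eqref{qT} and \eqref{V0}, this yields
\begin{gather*}
T_\infty-4T_2=\frac{5PP''-4P'^2}{8P^2}.
\end{gather*}
Taking residues, we obtain \eqref{f2}.

One side of $\gamma$ contains exactly two marked points, so $\gamma$ surrounds an arc $\alpha$ joining them. After a M\"obius transformation we may assume that $\infty$ is one of the other three points. Then
\begin{gather*}
|\Delta(\alpha)|=2\cosh(\ell_2(\gamma)/2),\qquad|\tr M_iM_j|=2\cosh(\ell_\infty(\gamma)/2),
\end{gather*}
and \eqref{f3} follows from \eqref{trace}.
\end{proof}

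For real points this becomes a statement about polygons. Given a right-angled hyperbolic pentagon, let $a_1,\dots,a_5$ be its side lengths. Given an ideal pentagon, let $d_j$ be the distance between the two sides adjacent to side $j$.

\begin{cor}\label{pent}
A right-angled pentagon and an ideal pentagon are conformally equivalent, with side $j$ going to side $j$, if and only if $d_j=2a_j$ for $j=1,\dots,5$.
\end{cor}

\begin{proof}
Doubling conformally equivalent pentagons gives the metrics $\rho_2$ and $\rho_\infty$ for the same five points. The curve around side $j$ has $\ell_2=2a_j$ and $\ell_\infty=2d_j$, so \eqref{f3} gives $d_j=2a_j$. The converse follows because each conformal pentagon is represented by an ideal one, and an ideal pentagon is determined by the $d_j$.
\end{proof}

Another consequence concerns closed surfaces. The orbifold with five points of order two has a $({\mathbb Z}/2)^4$-cover of genus $5$. These covers form a totally geodesic complex surface in the Teichm\"uller space of genus $5$. By Theorem~\ref{WP}, its induced metric is exactly four times the Weil--Petersson metric of the five-punctured sphere.

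We close with two checks for general $\theta$, which are independent of our proofs. For $P=z^4-1$, both surfaces are fourfold covers of spheres with three singular points, so their holonomies can be calculated by trigonometry. For an arc between adjacent roots one finds
\begin{gather*}
(2-\tr M_iM_j)^{1/2}=\sqrt2+2\cos(\pi\theta/4),\qquad|\Delta|=4\cos(\pi\lambda_+/4)\cos(\pi\lambda_-/4).
\end{gather*}
These numbers are equal, as required by Theorems~\ref{spec} and~\ref{main}. Secondly, Mirzakhani's volume polynomials \cite{Mi}, evaluated at the imaginary lengths that correspond to our cone angles, satisfy
\begin{gather*}
V_{0,5}(0,0,0,0,2\pi i\theta)=2\pi^4(1-\theta^2)(5-\theta^2)=96\,V_{1,2}(2\pi i\lambda_+,2\pi i\lambda_-).
\end{gather*}
The ratio does not depend on $\theta$, in accordance with Theorem~\ref{WP}.

\appendix

\section{Proofs of Lemmas \ref{abel}, \ref{pot} and \ref{en}}\label{sA}

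\begin{proof}[Proof of Lemma~\ref{abel}]
Set
\begin{gather*}
v(y)\equiv\int_{e_i}^yu_i(z)(y-z)^{-1/2}dz,\qquad\Phi(y)\equiv2\int_{e_i}^yu_i(z)(y-z)^{1/2}dz,
\end{gather*}
so that $\pa_y\Phi=v$. Each integral is half the integral over a loop that starts and ends at $e_i$ and encircles $y$. On this loop we may differentiate under the integral sign, use \eqref{kid}, and integrate by parts. The boundary terms contain the factor $P(e_i)=0$, and $Lu_i=0$. Hence $N_yv+4c^2\Phi=0$, which means that $v$ and $w=-2c\Phi$ solve \eqref{sys}.

Near $e_i$, the function $v$ equals $2u_i(e_i)(y-e_i)^{1/2}$ times a holomorphic function with value $1$ at $e_i$. Moreover,
\begin{gather}\label{yxi}
y-e_i=P'(e_i)\xi^2/4+O(\xi^4),\qquad\xi\equiv x-\omega_i.
\end{gather}
Thus $v=\pm v_i$.

Next, let $y\to e_j$ along $\alpha$. We may assume that the last part of $\alpha$ is a segment $z=e_j+(z_0-e_j)s$, $0\le s\le1$. Let $y$ correspond to $s=\varepsilon$. The integral from $e_i$ to $z_0$ is holomorphic at $y=e_j$. The remainder equals
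\begin{gather*}
\pm(e_j-z_0)^{1/2}\int_0^{1-\varepsilon}\tau^{-1/2}\,u_i\big|_{s=\tau+\varepsilon}\,d\tau.
\end{gather*}
By \eqref{log}, $u_i$ equals $-D(\alpha)u_j(e_j)\ln s$ plus a function of $s$ that is H\"older continuous with exponent $3/4$. The latter contributes a constant plus $O(\varepsilon^{3/4})$. For the logarithm we use
\begin{gather*}
\int_0^{1-\varepsilon}\tau^{-1/2}\ln(\tau+\varepsilon)\,d\tau=-4+2\pi\varepsilon^{1/2}+O(\varepsilon).
\end{gather*}
Therefore
\begin{gather*}
v(y)={\rm const}\pm2\pi D(\alpha)u_j(e_j)(e_j-y)^{1/2}+o\big(|y-e_j|^{1/2}\big).
\end{gather*}
By \eqref{yxi} at $e_j$, we have $u_j(e_j)^2(e_j-y)\sim-(x-\omega_j)^2/4$. Hence $v'(\omega_j)^2=-\pi^2D(\alpha)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pot}]
We first note that $LU=0$ holds on all of $\C$ in the sense of distributions. Indeed, by \eqref{Ui} the functions $\pa_zU$ and $\pa_z(P\pa_zU)$ are locally integrable, and $P\pa_zU$ is bounded near $e_i$. So no point masses arise.

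Let $K=|y-z|^{-1}$ and define
\begin{gather*}
\Phi(y)\equiv\frac2\pi\int_\C U(z)(y-z)K\,d^2z.
\end{gather*}
The integral converges since $U\in L^1$, and $\pa_y\Phi=G$. For a test function $\chi$, put $\psi(z)\equiv\int\chi(y)K\,d^2y$. This function is smooth, and $\pa_z^j\psi=O(|z|^{-1-j})$ at infinity. By \eqref{kid},
\begin{gather}\label{pairing}
\langle N_yG+4c^2\Phi,\chi\rangle=-\frac1\pi\int_\C U\,L\pa_z\psi\,d^2z.
\end{gather}
Let $\eta$ be a test function equal to $1$ near $0$, and put $\eta_R(z)\equiv\eta(z/R)$. The functions $L(\eta_R\pa_z\psi)$ are bounded uniformly in $R\ge1$, and they converge pointwise to $L\pa_z\psi$. Their integrals against $U$ vanish, because $L$ equals its transpose. By dominated convergence, \eqref{pairing} vanishes.

Away from the $e_i$, the function $G$ is smooth. We have just shown that it is annihilated by $\pa_yN_y+4c^2$ for $c\ne0$, and by $N_y$ for $c=0$. The holomorphic kernel of this operator is $W$. Being real, $G$ is also annihilated by the conjugate operator. Solving the two ordinary differential equations in turn gives \eqref{Gh}. The functions $b_j\overline{b_k}$ are linearly independent, so $h$ is unique and Hermitian.

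Near $e_i$, choose a basis consisting of $v_i$ and even solutions. Since $G$ is single-valued, the mixed terms in \eqref{Gh} vanish. Let $\beta$ be the coefficient of $|v_i|^2$. By \eqref{yxi},
\begin{gather}\label{beta}
G=4\beta\,|y-e_i|/|P'(e_i)|+(\text{a $C^1$ function}).
\end{gather}
On the other hand, by \eqref{Ui} the function $U+|P'(e_i)|^{-1}\ln|z-e_i|$ is H\"older continuous near $e_i$. Convolution with $|z|^{-1}$ takes an integrable, locally H\"older function to a locally $C^1$ function. It takes $\eta(z)\ln|z|$ to $2\pi|y|$ plus a smooth function, as follows from $\nabla^2\ln|z|=2\pi\delta$ and $\nabla^2|y|=|y|^{-1}$. Hence
\begin{gather*}
G=-2|y-e_i|/|P'(e_i)|+(\text{a $C^1$ function}).
\end{gather*}
Comparing with \eqref{beta}, we get $\beta=-1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{en}]
We begin with $l=1$. Here we only use three facts: $U\in L^1\cap L^r$ for some $r>2$; $U$ is smooth off a finite set $Z$; and $\Xi\ge0$, cf.~\eqref{Xi}.

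The first fact implies that $G$ is bounded. The Fourier transform of \eqref{G} is $\hat G(k)=2\hat U(k)/|k|$, so
\begin{gather*}
\int|\nabla G|^2=4\int U^2.
\end{gather*}
Choose compactly supported Lipschitz functions $\chi_n$ on $\C\setminus Z$ that increase to $1$ and satisfy $\|\nabla\chi_n\|_2\to0$. (Logarithmic cutoffs at $Z$ and at infinity will do.) Integration by parts gives
\begin{gather*}
\int\chi_n\Xi=2\int\chi_n|\nabla G|^2+\int G\,\nabla G\cdot\nabla\chi_n.
\end{gather*}
The last term tends to $0$. By monotone convergence, $\int\Xi=8\int U^2$.

Now let $l=z-z_0$ with $z_0\ne e_i$, and put
\begin{gather*}
\tilde U(\zeta)\equiv|\zeta|^{-3}U(z_0+1/\zeta),\qquad\tilde G(\zeta)\equiv|\zeta|^{-1}G(z_0+1/\zeta).
\end{gather*}
A change of variables shows that $\tilde U$ and $\tilde G$ are again related by \eqref{G}. We have $\tilde U=O(|\zeta|^{-3})$ at infinity, and by \eqref{Uinf} we have $\tilde U=O(|\zeta|^{-\theta}\ln|1/\zeta|)$ at $0$. Since $\theta<1$, it follows that $\tilde U\in L^1\cap L^r$ for some $r>2$.

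Let $\tilde\Xi$ be defined from $\tilde G$ as in \eqref{Xi}. As $\ln|\zeta|$ is harmonic for $\zeta\ne0$, we obtain
\begin{gather*}
\tilde\Xi\,d^2\zeta=|y-z_0|^2\,\Xi\,d^2y,\qquad\tilde U^2d^2\zeta=|z-z_0|^2U^2d^2z.
\end{gather*}
In particular, $\tilde\Xi\ge0$. The first part of the proof applies to $\tilde U$, and yields the assertion for $l=z-z_0$. Both sides are Hermitian forms in $l$, so the general case follows by continuity.
\end{proof}

\end{document}
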